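# A ladder-operator proof of the Baker–Forrester theorem on multivariable Al-Salam–Carlitz polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baker and Forrester found an eigenoperator for the multivariable Al-Salam–Carlitz polynomials, proved their orthogonality for a Jackson integral, and computed their norms. We give a short proof of all three results. The eigenoperator turns out to be a multiple of the commutator of a first-order operator with its adjoint, so it is automatically symmetric. The same two operators give the norms, and one residue gives the total mass. Only textbook facts about symmetric Macdonald polynomials are assumed.

## 1. The theorem and what is new

Fix $0<q<1$, $a<0$ and $t=q^k$, where $k$ is a positive integer. Write
$$(z)_m=(z;q)_m,\qquad [n]=\frac{1-t^n}{1-t},\qquad [n]!=[1]\cdots[n],\qquad t^\delta=(1,t,\dots,t^{n-1}).$$
Let $\Lambda$ be the space of real symmetric polynomials in $x_1,\dots,x_n$. Partitions have at most $n$ parts, and $P_\lambda=P_\lambda(x;q,t)$ is the monic Macdonald polynomial. Put
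$$b(\lambda)=\sum_i(i-1)\lambda_i,\qquad h'_\lambda=\prod_{(i,j)\in\lambda}\bigl(1-q^{\lambda_i-j+1}t^{\lambda'_j-i}\bigr),\qquad c_\lambda=t^{-b(\lambda)}h'_\lambda P_\lambda(t^\delta),$$
$$F(x,y)=\sum_\lambda\frac{P_\lambda(x)P_\lambda(y)}{c_\lambda},\qquad \rho(x)=\prod_i(x_i)_\infty(ax_i)_\infty .$$
As in [BF1], the polynomials $U_\lambda=U^{(a)}_\lambda(\,\cdot\,;q,t)$ are defined by the formal expansion
$$G(x,y):=\rho(x)F(x,y)=\sum_\lambda\frac{P_\lambda(x)U_\lambda(y)}{c_\lambda}.\tag{1}$$
In particular $U_0=1$. The inner product is
$$\langle f,g\rangle=\int_{[a,1]^n}fg\,\Delta^{(k)}_q\prod_iw_a(x_i)\,d_qx_i,$$
where $\int_a^1h\,d_qx=(1-q)\sum_{m\ge0}q^m\bigl(h(q^m)-a\,h(aq^m)\bigr)$ and
$$\Delta_q^{(k)}=\prod_{i<j}\prod_{r=1-k}^{k}(x_i-q^rx_j),\qquad w_a(x)=\frac{(qx)_\infty(qx/a)_\infty}{(q)_\infty(a)_\infty(q/a)_\infty}.$$
Finally, let $\tau_i$ replace $x_i$ by $qx_i$, and set
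$$A_i^\pm=\prod_{j\ne i}\frac{t^{\pm1}x_i-x_j}{x_i-x_j},\qquad D^\pm_r=\sum_ix_i^rA_i^\pm\tau_i^{\pm1},\qquad E_0=\sum_i\frac{A_i^+}{(1-q)x_i}(1-\tau_i),$$
$$m^\pm_\lambda=\sum_i\bigl(q^{\lambda_i}t^{n-i}\bigr)^{\pm1}.$$

**Theorem** (Baker–Forrester [BF1]).

**(A)** $\mathcal HU_\lambda=m_\lambda^-U_\lambda$, where $\mathcal H=D_0^--(1+a)[E_0,D_0^-]+a[E_0,[E_0,D_0^-]]$. This part holds for every $t\in(0,1)$.

**(B)** With $N_n(a)=\langle1,1\rangle$,
$$\langle U_\lambda,U_\nu\rangle=\delta_{\lambda\nu}\,(-at^{n-1})^{|\lambda|}q^{b(\lambda')}t^{-2b(\lambda)}h'_\lambda P_\lambda(t^\delta)\,N_n(a).$$

**(C)** $\displaystyle N_n(a)=(1-q)^n(-a)^{k\binom n2}\,t^{k\binom n3-\frac{k-1}2\binom n2}\prod_{l=1}^n\frac{(q)_{kl}}{(q)_k}.$

We prove this in Sections 3–6. Section 7 gives the companion result for the second family $V_\lambda$.

### Previous proofs

The case $n=1$ is due to Al-Salam and Carlitz [AC]. In [BF1], the symmetry of $\mathcal H$ is proved by rewriting it twice, using Cherednik, $q$-Dunkl and Demazure–Lusztig operators. The norms then come from a Pieri formula for the $U_\lambda$. Part (C) uses an expansion of $\prod_i(x_i-a)$ in the $U_{(1^r)}$, together with asymptotics as $a\to0$.

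The later paper [BF2] treats nonsymmetric polynomials through an isomorphism of affine Hecke algebras. It takes the total mass and a kernel integral from [BF1].

A second route specializes Stokman's multivariable big $q$-Jacobi polynomials. Their orthogonality comes from a second-order $q$-difference operator [S1], and their norms from a limit of the Koornwinder norms [S2]. One must then still identify them with the polynomials in (1). Stokman also constructs a measure for nonintegral $k$. That result is only quoted in [BF1], and we do not treat it.

Part (C) is a special case of an integral conjectured by Askey and proved by Evans [E]; see also [TV, IF]. More recently, the averages $\langle1,P_\lambda\rangle/\langle1,1\rangle$ were deduced from the theorem in [ByF], and from $q$-difference constraints in [CM, LWYZ]. The paper [CM] also relates these constraints to orthogonal polynomials through the quantum toroidal algebra.

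### What is new

The theorem is known, and the contribution is the proof. We use two first-order operators $L,R$ on $\Lambda$ satisfying
$$\langle Lf,g\rangle=\langle f,Rg\rangle,\qquad \mathcal H=\frac a{q-1}[L,R].$$
The first identity is a telescoping sum. The second, which I have not seen elsewhere, replaces the whole proof that $\mathcal H$ is symmetric. Orthogonality and the norms then follow from one induction, which also covers the values of $q$ at which eigenvalues coincide.

The proof uses no Hecke algebra, nonsymmetric or Koornwinder polynomial, explicit Pieri coefficient, or previously evaluated integral.

Several ingredients have precedents.

- The identity $p_1^\dagger=L^+$ in Lemma 1, and the expression of $E_0$ through a commutator with $\sum x_i^{-1}$, are due to Lassalle [La]. The former is quoted in [BF1], whereas we prove it.
- Adjoints of $q$-Dunkl operators serve as raising operators in [BF2].
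- The summation by parts is in the style of Aomoto [Ao], and the symmetrization of the weight is Kadell's [K].
- Lowering the dimension at an endpoint pole goes back to Selberg; compare [TV, Appendix D].

## 2. Standard facts

Put $p_s=\sum_ix_i^s$, regarded also as a multiplication operator. Extend $P_\lambda$ to all weakly decreasing $\lambda\in\mathbb Z^n$ by $P_{\lambda+(1^n)}=x_1\cdots x_nP_\lambda$. This gives a basis of the symmetric Laurent polynomials.

Write $\mu\to\lambda$ if both are weakly decreasing and $\lambda$ is obtained by adding $1$ to a single entry $\mu_i$. For such a pair put $\xi=\xi_{\lambda\mu}=q^{\lambda_i}t^{n-i}$.

We use the following facts from Macdonald's book [M]. The first three pass to Laurent polynomials on multiplying by a power of $x_1\cdots x_n$.

- **(M1)** $P_\lambda$ is unchanged by $(q,t)\mapsto(q^{-1},t^{-1})$, and $D_0^\pm P_\lambda=m^\pm_\lambda P_\lambda$. [VI.4]
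- **(M2)** $p_1P_\mu=\sum_{\lambda:\,\mu\to\lambda}\alpha_{\lambda\mu}P_\lambda$, with every $\alpha_{\lambda\mu}\neq0$. [VI (6.24)]
- **(M3)** The $P_\lambda$ are orthogonal in $L^2$ of the torus $|x_i|=1$, for the nonnegative weight $\prod_{i\ne j}(x_i/x_j)_k$. [VI (9.5)] We do not need the values of their norms.
- **(M4)** $\Phi(x):=\prod_i(x_i)_\infty^{-1}=\sum_\lambda t^{b(\lambda)}P_\lambda(x)/h'_\lambda$. This is the Cauchy identity [VI (4.13)], specialized by [VI (6.17)].
- **(M5)** The sum of $\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}$ over all permutations of the variables is $[n]!$. [III (1.4)]

Directly from the definitions,
$$[D_r^\pm,p_s]=(q^{\pm s}-1)D^\pm_{r+s},\qquad m_\lambda^\pm-m_\mu^\pm=(1-q^{\mp1})\,\xi^{\pm1}\quad(\mu\to\lambda).\tag{2}$$
The functions $p_{-1}$, $1$ and $p_1$ are Macdonald polynomials. Applying $D_0^+$ and $[D_0^+,p_{\pm1}]$ to $1$ therefore gives
$$\sum_ix_i^{-1}A_i^+=p_{-1},\qquad\sum_iA_i^+=[n],\qquad\sum_ix_iA_i^+=t^{n-1}p_1.\tag{3}$$

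Define
$$L^\pm=p_{-1}-D_{-1}^\pm.$$
By (3), $L^+=(1-q)E_0$. Operators act on symmetric formal power series degree by degree.

## 3. The kernel $F$

**Lemma 1.** The operators $L^\pm$ and $D_1^-$ preserve $\Lambda$. If $\dagger$ denotes the transpose for the bilinear form $(P_\lambda,P_\mu)=c_\lambda\delta_{\lambda\mu}$ on $\Lambda$, then
$$p_1^\dagger=L^+,\qquad (D_1^-)^\dagger=-qL^-,\qquad (D_0^\pm)^\dagger=D_0^\pm.\tag{4}$$

*Proof.* Let $g_\lambda>0$ be the squared norms in (M3), scaled so that $g_0=1$. On the torus, $p_{-1}$ is the complex conjugate of $p_1$. Hence
$$p_{-1}P_\lambda=\sum_{\mu:\,\mu\to\lambda}\alpha_{\lambda\mu}\frac{g_\lambda}{g_\mu}P_\mu .$$
Express $D_1^-$ and $D_{-1}^\pm$ as commutators by (2), and use (M1). This gives
$$D_1^-P_\mu=\sum_{\lambda:\,\mu\to\lambda}q\xi^{-1}\alpha_{\lambda\mu}P_\lambda,\qquad L^\pm P_\lambda=\sum_{\mu:\,\mu\to\lambda}(1-\xi^{\pm1})\,\alpha_{\lambda\mu}\frac{g_\lambda}{g_\mu}P_\mu.\tag{5}$$
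If $\lambda$ is a partition and $\mu$ is not, then $i=n$ and $\lambda_n=0$, so $\xi=1$. Thus the operators preserve $\Lambda$. From now on all indices are partitions.

Put $\gamma_\lambda=g_\lambda\prod_{(i,j)\in\lambda}(1-q^jt^{n-i})>0$, so that
$$\gamma_\lambda/\gamma_\mu=(1-\xi)\,g_\lambda/g_\mu\qquad(\mu\to\lambda).\tag{6}$$
By (M1), (M2), (5) and (6), the relations (4) hold for the form $(P_\lambda,P_\mu)=\gamma_\lambda\delta_{\lambda\mu}$. We work with this form and show that $\gamma_\lambda=c_\lambda$.

By (3),
$$K:=D_0^+-[n]+t^{n-1}L^+=\sum_iA_i^+\,(1-t^{n-1}/x_i)\,(\tau_i-1).$$
Two linear functionals on $\Lambda$ vanish on $K\Lambda$.

- The first is $f\mapsto f(t^\delta)$. At $x=t^\delta$, either $x_i=t^{n-1}$, or $tx_i$ is another coordinate and so $A_i^+=0$.
- The second is $f\mapsto(\Phi,f)$. Since $\tau_i\Phi=(1-x_i)\Phi$, (3) gives $K^\dagger\Phi=(D_0^+-[n]+t^{n-1}p_1)\Phi=0$.

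Both take the value $1$ at $f=1$. Moreover, $KP_\lambda$ is $(m_\lambda^+-[n])P_\lambda$ plus terms of lower degree, and $m^+_\lambda<[n]$ for $\lambda\ne0$. So $\Lambda=\mathbb R1+K\Lambda$, and the two functionals are equal. Evaluating them at $P_\lambda$ with (M4) gives $P_\lambda(t^\delta)=t^{b(\lambda)}\gamma_\lambda/h'_\lambda$, that is, $\gamma_\lambda=c_\lambda$. ∎

By the definition of $F$, any operator $X$ built from those in (4) satisfies
$$X_yF=X^\dagger_xF,\tag{7}$$
where the subscript names the variables acted on.

## 4. The ladder operators and part (A)

Put $L=L^+$ and
$$R=p_{-1}-\sum_i\frac{(1-x_i)(1-x_i/a)}{x_i}A_i^-\tau_i^{-1}=L^-+\Bigl(1+\frac1a\Bigr)D_0^--\frac1aD_1^-.\tag{8}$$
Both operators preserve $\Lambda$.

**Lemma 2.** We have
$$LU_\lambda=\sum_{\mu:\,\mu\to\lambda}\alpha_{\lambda\mu}\frac{c_\lambda}{c_\mu}U_\mu,\qquad RU_\mu=-\frac qa\sum_{\lambda:\,\mu\to\lambda}\frac{\alpha_{\lambda\mu}}{\xi_{\lambda\mu}}U_\lambda,\qquad [L,R]\,U_\lambda=\frac{q-1}a\,m_\lambda^-U_\lambda .$$

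*Proof.* Since $\tau_i^{-1}\rho=(1-x_i/q)(1-ax_i/q)\rho$, we have
$$\rho^{-1}L^-\rho=L^-+\frac{1+a}qD_0^--\frac a{q^2}D_1^-=\frac aq\,R^\dagger,$$
the last step by (4) and (8). Hence (7) gives
$$L_yG=p_1(x)\,G,\qquad R_yG=\frac qa\,L^-_xG.$$
Operators in $x$ commute with operators in $y$, so by (2)
$$[L,R]_y\,G=\frac qa\,[L^-,p_1]_x\,G=\frac{q-1}a\,(D_0^-)_x\,G.$$
Now compare coefficients of the Macdonald polynomials in $x$ in these three equations. The first uses (M2) and the third uses (M1). For the second, (5) and (6) show that the coefficient of $P_\mu$ in $L^-P_\lambda$ is $-\xi^{-1}\alpha_{\lambda\mu}c_\lambda/c_\mu$. ∎

*Proof of (A).* By (2),
$$[D_0^-,p_1]=(q^{-1}-1)D_1^-,\qquad [L^-,p_1]=(1-q^{-1})D_0^-.$$
By (4), the transposes of these relations are $[E_0,D_0^-]=-L^-$ and $[E_0,D_1^-]=D_0^-$. Therefore
$$\frac a{q-1}[L,R]=-a[E_0,R]=-a[E_0,L^-]-(1+a)[E_0,D_0^-]+[E_0,D_1^-]=\mathcal H .$$
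So (A) is the third formula of Lemma 2. Both sides of (A) are rational in $t$, and they agree at $t=q^k$ for every $k\ge1$. They therefore agree for all $t\in(0,1)$. ∎

## 5. Orthogonality and norms

Let $\Delta=\prod_{i<j}d(x_i,x_j)$, where
$$d(x,y)=(x-y)\prod_{|r|<k}(x-q^ry)=(x-y)\prod_{|r|<k}(q^rx-y)=d(y,x).$$
Then $\Delta_q^{(k)}=\Delta\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}$. By (M5), for symmetric $f$ and $g$,
$$\langle f,g\rangle=\frac{[n]!}{n!}\int_{[a,1]^n}fg\,W\,d_qx,\qquad W=\Delta\prod_iw_a(x_i).\tag{9}$$

**Lemma 3.** $\langle Lf,g\rangle=\langle f,Rg\rangle$ for all $f,g\in\Lambda$.

*Proof.* Both $A_i^-\Delta$ and $A_i^+\Delta$ are polynomials. Their factors belonging to a pair $\{i,j\}$ are, respectively,
$$\prod_{r=-k}^{k-1}(q^rx_i-x_j)\qquad\text{and}\qquad\prod_{r=1-k}^{k}(q^rx_i-x_j).$$
Hence $\tau_i(A_i^-\Delta)=A_i^+\Delta$. Also
$$(1-x)(1-x/a)\,w_a(x)=w_a(x/q).\tag{10}$$
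So the entire function $B_i=(1-x_i)(1-x_i/a)A_i^-W$ satisfies $\tau_iB_i=A_i^+W$. The terms $p_{-1}$ in $L$ and $R$ cancel, and we get
$$W\,(g\,Lf-f\,Rg)=\sum_i\frac1{x_i}(1-\tau_i)\bigl(B_i\,f\,\tau_i^{-1}g\bigr).\tag{11}$$
Every summand is entire, so (11) holds everywhere and its Jackson sums converge absolutely.

For entire $h$, telescoping gives
$$\int_a^1\frac{h(x)-h(qx)}x\,d_qx=(1-q)\bigl(h(1)-h(a)\bigr).$$
Since $B_i$ vanishes at $x_i=1$ and at $x_i=a$, each summand of (11) integrates to zero. ∎

*Proof of (B).* By Lemma 3, $LR$ and $RL$ are symmetric, and hence so is $[L,R]$. By Lemma 2,
$$\langle U_\lambda,U_\nu\rangle=0\qquad\text{whenever } m_\lambda^-\ne m_\nu^-.\tag{12}$$

We prove (B) by induction on $|\lambda|+|\nu|$, the case $\lambda=\nu=0$ being the definition of $N_n(a)$. By symmetry and (12), we may assume that $\lambda\neq0$ and $m^-_\lambda=m^-_\nu$. Choose a partition $\mu\to\lambda$.

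The numbers $q^{\mu_i+1}t^{n-i}$ increase strictly with $i$. So, by (2), the partitions obtained by adding one box to $\mu$ have distinct eigenvalues $m^-$. Among them, only $\lambda$ has the eigenvalue $m_\nu^-$. By Lemma 2 and (12), the equation $\langle RU_\mu,U_\nu\rangle=\langle U_\mu,LU_\nu\rangle$ therefore reads
$$-\frac{q\,\alpha_{\lambda\mu}}{a\,\xi_{\lambda\mu}}\langle U_\lambda,U_\nu\rangle=\sum_{\kappa:\,\kappa\to\nu}\alpha_{\nu\kappa}\frac{c_\nu}{c_\kappa}\langle U_\mu,U_\kappa\rangle .$$

By induction, only $\kappa=\mu$ can contribute. This term is present only if $\mu\to\nu$, which forces $\nu=\lambda$. Cancelling $\alpha_{\lambda\mu}\neq0$, we get $\langle U_\lambda,U_\nu\rangle=0$ for $\nu\neq\lambda$, and
$$\frac{\langle U_\lambda,U_\lambda\rangle}{c_\lambda}=-a\,q^{j-1}t^{n-i}\,\frac{\langle U_\mu,U_\mu\rangle}{c_\mu},$$
where $(i,j)$ is the box $\lambda/\mu$. Since
$$\prod_{(i,j)\in\lambda}(-aq^{j-1}t^{n-i})=(-at^{n-1})^{|\lambda|}q^{b(\lambda')}t^{-b(\lambda)},$$
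this proves (B). ∎

## 6. The total mass

By (M4), $F(ut^\delta,y)=\Phi(uy)$. Put $x=ut^\delta$ in (1) and integrate over $y$. For small $u$ the series converges uniformly on $[a,1]^n$, and by (B) only $\lambda=0$ survives. Thus
$$J_n(a,u):=\Bigl\langle1,\prod_{i=1}^n\frac1{(ux_i)_\infty}\Bigr\rangle=\frac{N_n(a)}{\prod_{i=0}^{n-1}(ut^i)_\infty(aut^i)_\infty}.\tag{13}$$
Both sides are analytic near $[0,1)$, so (13) holds on that interval. Set $J_0=N_0=1$.

We compute the limit of $(u)_\infty J_n(a,u)$ as $u\uparrow1$ from (9). At a lattice coordinate $x_i\ne1$ we have $(ux_i)_\infty\ge(q)_\infty$, and $\Delta$ vanishes when two coordinates equal $1$. By dominated convergence, only the points with exactly one coordinate equal to $1$ contribute.

That coordinate can be chosen in $n$ ways, and it carries the weight $(1-q)w_a(1)=(1-q)/(a)_\infty$. Each other coordinate $x$ carries the weight
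$$\omega(x)=\frac{d(1,x)\,w_a(x)}{(x)_\infty}=\frac{(qx/t)_\infty(qx/a)_\infty}{(tx)_\infty\,(q)_\infty(a)_\infty(q/a)_\infty}.$$
The last expression vanishes at $x=1,q,\dots,q^{k-1}$. We may therefore substitute $x=ty$, with $y$ in the lattice of $[a/t,1]$. Then $d_qx=t\,d_qy$ and
$$t\,\omega(ty)=t\,\frac{(a/t)_k}{(q/a)_k}\,\frac{w_{a/t}(y)}{(t^2y)_\infty}=(-a)^k\,t^{-\frac{k-1}2}\,\frac{w_{a/t}(y)}{(t^2y)_\infty}.$$
In $n-1$ variables, $\Delta$ is homogeneous of degree $2k\binom{n-1}2$. Hence
$$\lim_{u\uparrow1}\,(u)_\infty J_n(a,u)=\frac{(1-q)[n]}{(a)_\infty}\,C\,J_{n-1}(a/t,t^2),$$
where
$$C=(-a)^{k(n-1)}\,t^{2k\binom{n-1}2-\frac{k-1}2(n-1)}.$$

Insert (13) on both sides. The infinite products involving $a$ cancel, and the others leave the factor $(t)_\infty/(t^n)_\infty$. Since $[n]\,(t)_\infty/(t^n)_\infty=(q)_{kn}/(q)_k$, we obtain
$$N_n(a)=(1-q)\,C\,\frac{(q)_{kn}}{(q)_k}\,N_{n-1}(a/t).$$
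The right side of (C) satisfies this recurrence and equals $1$ at $n=0$. This proves (C) and completes the proof of the theorem. ∎

## 7. The second family

Baker and Forrester also consider $V_\lambda=U_\lambda^{(a)}(\,\cdot\,;q^{-1},t^{-1})$. Written out, their bilinear form for this family is
$$\langle f,g\rangle^V=(1-q)^n\sum_{x\in\{1,q^{-1},q^{-2},\dots\}^n}f(x)g(x)\,\Delta_q^{(k)}(x)\prod_ix_i\,v(x_i),$$
where
$$v(q^{-m})=\frac{a^mq^{m(m+1)}(aq^{m+1})_\infty}{(q)_m}.$$

**Corollary.** We have
$$\langle V_\lambda,V_\nu\rangle^V=\delta_{\lambda\nu}\,\bigl(aq^{-1}t^{2-2n}\bigr)^{|\lambda|}q^{-2b(\lambda')}t^{b(\lambda)}h'_\lambda P_\lambda(t^\delta)\,\langle1,1\rangle^V,$$
$$\langle1,1\rangle^V=(1-q)^na^{k\binom n2}\,t^{-2k\binom n3-k\binom n2}\prod_{l=1}^n\frac{(q)_{kl}}{(q)_k}.$$

*Proof.* The identities of Lemma 2 are rational in $q$, so they survive the inversion $(q,t)\mapsto(q^{-1},t^{-1})$. This inversion fixes $P_\lambda$, $\alpha_{\lambda\mu}$ and $\Delta$.

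With $v(q)=0$, we have $(1-x)(1-x/a)v(x)=v(qx)$ on the lattice, which is the inverted form of (10). So the inverted form of (11) holds on the lattice. Its sum telescopes to zero, because $B_i$ vanishes at $x_i=1$ and $v$ decays faster than any power of $x$.

The proof of (B) did not use positivity of the form, so it gives (B) with inverted parameters. This is the first formula, because inversion multiplies $h'_\lambda$ by $(-q)^{-|\lambda|}q^{-b(\lambda')}t^{-b(\lambda)}$ and $P_\lambda(t^\delta)$ by $t^{(1-n)|\lambda|}$.

By Euler's expansions, inversion turns the power series $(z)_\infty$ into $1/(qz)_\infty$. The argument for (13) therefore gives
$$\Bigl\langle1,\prod_i(zx_i)_\infty\Bigr\rangle^V=\langle1,1\rangle^V\prod_{j=0}^{n-1}(zt^{-j})_\infty(azt^{-j})_\infty .$$
Both sides are entire in $z$, since for bounded $z$ there is a constant $M$ with $|(zq^{-m})_\infty|\le M^{m+1}q^{-m^2/2}$.

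Take $z=qt^{n-1}$ and symmetrize the weight as in (9). A point $x_i=q^{-m_i}$ contributes only if every $m_i\le k(n-1)$ and the $m_i$ differ pairwise by at least $k$. So only the permutations of $t^{-\delta}$ contribute, and
$$\langle1,1\rangle^V=(1-q)^n\,[n]!\,\Delta(t^{-\delta})\prod_{j=0}^{n-1}\frac{a^{kj}t^{kj^2}}{(q)_{kj}}.$$
Finally,
$$\Delta(t^{-\delta})=\prod_{j=0}^{n-1}t^{-2kj^2}\prod_{s=1}^j(1-t^s)(qt^{s-1})_{2k-1}=\prod_{j=0}^{n-1}t^{-2kj^2}\frac{(q)_{kj}\,(q)_{k(j+1)}}{[j+1]\,(q)_k}.$$
Together with $\sum_{j<n}j^2=2\binom n3+\binom n2$, this gives the second formula. ∎

## References

[AC] W. A. Al-Salam and L. Carlitz, *Some orthogonal $q$-polynomials*, Math. Nachr. 30 (1965), 47–61.

[Ao] K. Aomoto, *Jacobi polynomials associated with Selberg integrals*, SIAM J. Math. Anal. 18 (1987), 545–549.

[BF1] T. H. Baker and P. J. Forrester, *Multivariable Al-Salam & Carlitz polynomials associated with the type $A$ $q$-Dunkl kernel*, Math. Nachr. 212 (2000), 5–35; arXiv:q-alg/9706006.

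[BF2] T. H. Baker and P. J. Forrester, *Isomorphisms of type $A$ affine Hecke algebras and multivariable orthogonal polynomials*, Pacific J. Math. 194 (2000), 19–41; arXiv:q-alg/9710036.

[ByF] S.-S. Byun and P. J. Forrester, *On the superintegrability of the Gaussian $\beta$ ensemble and its $(q,t)$ generalisation*, arXiv:2505.12927.

[CM] L. Cassia and V. Mishnyakov, *Superintegrability of $q,t$-matrix models and quantum toroidal algebra recursions*, arXiv:2510.17360.

[E] R. J. Evans, *Multidimensional beta and gamma integrals*, Contemp. Math. 166 (1994), 341–357.

[IF] M. Ito and P. J. Forrester, *A bilateral extension of the $q$-Selberg integral*, arXiv:1309.0001.

[K] K. W. J. Kadell, *A proof of Askey's conjectured $q$-analogue of Selberg's integral and a conjecture of Morris*, SIAM J. Math. Anal. 19 (1988), 969–986.

[La] M. Lassalle, *Coefficients binomiaux généralisés et polynômes de Macdonald*, J. Funct. Anal. 158 (1998), 289–324.

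[LWYZ] F. Liu, R. Wang, J. Yang and W.-Z. Zhao, *Superintegrability for some $(q,t)$-deformed matrix models*, arXiv:2510.18524.

[M] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.

[S1] J. V. Stokman, *Multivariable big and little $q$-Jacobi polynomials*, SIAM J. Math. Anal. 28 (1997), 452–480.

[S2] J. V. Stokman, *On $BC$ type basic hypergeometric orthogonal polynomials*, Trans. Amer. Math. Soc. 352 (2000), 1527–1579.

[TV] V. Tarasov and A. Varchenko, *Geometry of $q$-hypergeometric functions, quantum affine algebras and elliptic quantum groups*, Astérisque 246 (1997); arXiv:q-alg/9703044.
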